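\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\vphi}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\Der}{\mathrm{D}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ric}{Ric}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Rigidity and sharp stability in warped products]{Rigidity and sharp stability \\ with constant mean curvature \\ in substatic warped products}
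\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify compact rectifiable boundaries with constant distributional mean curvature in substatic warped products: each is a slice, or a finite union of spheres in a region of constant negative curvature. Our condition on the warping function is optimal, and follows from either one of Brendle's hypotheses (H1) and (H4). We also prove the sharp quantitative form of this result. In any fixed slab, the volume between a boundary homologous to the slices and the nearest slice is bounded linearly by the $L^1$-oscillation of its mean curvature. No smoothness, mean convexity or perimeter bound is assumed. These results answer two questions of Maggi and Santilli. The main new tool is a multiplicity one theorem for limits of boundaries whose mean curvatures converge in $L^1$.
\end{abstract}

\maketitle
\tableofcontents

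\section{Introduction}

\subsection{Overview}
By Alexandrov's theorem, a closed connected embedded hypersurface of $\R^n$ with constant mean curvature (CMC) is a sphere. Two extensions of this theorem to warped products are our starting point.

\medskip

\noindent (i) Brendle \cite{brendle} proved that smooth closed embedded CMC hypersurfaces are slices, under the conditions (H0)--(H4) recalled below. Building on the elliptic method of Li and Xia \cite{lixia}, Borghini, Fogagnolo and Pinamonti \cite{BFP} removed (H4) for hypersurfaces that are smooth, connected and homologous to the horizon.

\medskip

\noindent (ii) Following the Euclidean work of Delgadino and Maggi \cite{DM}, Maggi and Santilli \cite[Theorem 1.1]{MS} extended Brendle's theorem to sets of finite perimeter. They need either (H4) or a strict form of (H3). They deduce a compactness theorem for almost-CMC boundaries whose perimeters are assumed to converge.

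\medskip

Maggi and Santilli ask whether their theorem holds under (H0)--(H3) alone, and whether it can be made quantitative. Theorem \ref{thm main} answers the first question: a second family of solutions can appear, and there are no others. The theorem needs no horizon, and Theorem \ref{thm optimal} shows that the condition replacing (H1) and (H4) cannot be weakened. Theorem \ref{thm stability} answers the second question with the optimal exponent. On the way we prove a compactness theorem in which the convergence of perimeters is a conclusion (Theorem \ref{thm compactness}).

\subsection{The class $\mathcal S_n$ and the main theorem}
Let $n\ge3$ and $m=n-1$. Given a closed connected $m$-dimensional Riemannian manifold $(N,g_N)$, an open interval $I$, and a smooth $h:I\to(0,\infty)$, we set
\[
M=N\times I\,,\qquad g=dr\otimes dr+h(r)^2g_N\,,\qquad k=(h')^2-h\,h''\,.
\]
The {\bf slice} $N_t=N\times\{t\}$ bounds $M_t=\{r<t\}$ and has mean curvature $\sH(t)=m\,h'(t)/h(t)$. For a fixed $\rho\in\R$, Brendle's conditions are:
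\begin{enumerate}
\item[(H0)] $\Ric_N\ge(n-2)\,\rho\,g_N$;
\item[(H1)] $I=(0,\bar r)$, and $h$ is smooth up to $0$ with $h(0)>0$, $h'(0)=0$, $h''(0)>0$;
\item[(H2)] $h'>0$ on $I$;
\item[(H3)] $2\,h''/h+(n-2)\,((h')^2-\rho)/h^2$ is nondecreasing on $I$;
\item[(H4)] $k<\rho$ on $I$.
\end{enumerate}
Conditions (H0), (H2) and (H3) make $(M,g)$ substatic with potential $h'$. We denote by $\mathcal S_n$ the class of manifolds satisfying these three conditions and
\begin{enumerate}
\item[(S)] at each $r\in I$, either $k(r)<\rho$ or $k(r)\le0$.
\end{enumerate}
Clearly (H4) implies (S). Given (H2) and (H3), so does (H1); see Appendix \ref{appendix}. Geometrically, (S) says that the slices are strictly stable under volume-preserving variations for every $N$ allowed by (H0). Related conditions appear in Montiel's work on star-shaped hypersurfaces \cite{montiel}. The class $\mathcal S_n$ contains several models not covered by \cite{MS}: the anti-de Sitter--Schwarzschild manifolds with hyperbolic horizon and nonpositive mass, the extremal Reissner--Nordstr\"om manifolds, and hyperbolic cusps.

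The derivative of
\[
W=h^{n-2}(\rho-k)
\]
is $h^n/2$ times the derivative of the function in (H3). Hence (H3) says that $W$ is nondecreasing, and $I_0=\{k=\rho\}$ is an interval, possibly empty or a point. Suppose $I_0$ has interior. Then $\rho\le0$ by (S), and since $k'=-h^2(h''/h)'$ there is a constant $\kappa>0$ with
\begin{equation}\label{kappa}
h''=\kappa^2h\,,\qquad (h')^2=\rho+\kappa^2h^2\qquad\mbox{on $I_0$}\,.
\end{equation}
A {\bf bubble} is a relatively compact open subset of $M$, contained in $N\times I_0$, which is isometric to a geodesic ball in the hyperbolic space of curvature $-\kappa^2$.

For a set of finite perimeter $\Om\subset M$, with reduced boundary $\pa^*\Om$ and outer normal $\nu_\Om$, and for $\la\in\R$, we define the {\bf deficit}
\[
\de(\Om,\la)=\sup\Big\{\int_{\pa^*\Om}\big(\Div^\top X-\la\,\langle X,\nu_\Om\rangle\big)\,d\H^m:\ X\in C^1_c(M;TM),\ |X|\le1\Big\}\,,
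\]
where $\Div^\top$ is the tangential divergence. The deficit vanishes exactly when $\pa^*\Om$ has constant distributional mean curvature $\la$. If $\pa^*\Om$ has distributional mean curvature $H$, then $\de(\Om,\la)=\int_{\pa^*\Om}|H-\la|\,d\H^m$.

\begin{theorem}[Rigidity]\label{thm main}
Let $(M,g)\in\mathcal S_n$ and let $\Om$ be a set of finite perimeter with $\ov{\pa^*\Om}$ compact and nonempty. If $\de(\Om,\la)=0$ for some $\la\ge0$, then, up to a null set, either
\begin{enumerate}
\item[(a)] $\Om=M_t$ for some $t\in I$, and $\la=\sH(t)$; or
\item[(b)] $\Om$ is a finite union of disjoint bubbles with the same radius $R_0$, and $\la=m\,\kappa\coth(\kappa R_0)$.
\end{enumerate}
\end{theorem}

The case $\la<0$ follows by taking complements.

\begin{remark}[The two alternatives]
Under (H4) the interval $I_0$ is empty, and under the strict form of (H3) it has at most one point. There are then no bubbles, and we recover \cite[Theorem 1.1]{MS}. Under (H0)--(H3) alone, (b) does occur. If $N$ is hyperbolic, $\rho=-1$ and $h=\cosh r$ on $(0,\infty)$, then $M$ is hyperbolic and all small geodesic spheres are CMC. For smooth null-homologous hypersurfaces, compare \cite[Theorem 3.1]{BFP}.
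\end{remark}

\begin{theorem}[Necessity of (S)]\label{thm optimal}
Suppose that $h$ and $\rho$ satisfy {\rm (H2)} and {\rm (H3)} but not {\rm (S)}. Then there is a round sphere $N$ satisfying {\rm (H0)} such that $M$ contains smooth CMC graphs over $N$ which are not slices.
\end{theorem}

\subsection{Compactness and stability for almost-CMC boundaries}
Theorem \ref{thm main} is the case of a constant sequence in the following result.

\begin{theorem}[Compactness]\label{thm compactness}
Let $(M,g)\in\mathcal S_n$ and $[a,b]\subset I$. Let $\Om_j$ be sets of finite perimeter with $\pa^*\Om_j\subset N\times[a,b]$, and suppose that $\la_j\to\la\in[0,\infty)$ and $\de(\Om_j,\la_j)\to0$. Then, along a subsequence,
\[
\H^n(\Om_j\Delta\Om)\to0\,,\qquad \Per(\Om_j)\to\Per(\Om)\,,
\]
where $\Om$ is empty, or equal to $M$, or as in Theorem \ref{thm main}{\rm (a)} or {\rm (b)}.
\end{theorem}

\begin{remark}
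In \cite[Theorem 1.2]{MS} the mean curvatures converge only as distributions, but the perimeters are assumed to converge. The limit then has zero deficit, so Theorem \ref{thm main} classifies such limits throughout $\mathcal S_n$. Distributional convergence alone does not give convergence of perimeters: take $\Om_j=M_t\cup(N\times(t+1/j,t+2/j))$ and $\la=3\,\sH(t)$.
\end{remark}

\begin{theorem}[Sharp stability]\label{thm stability}
Let $(M,g)\in\mathcal S_n$ and $[a,b]\subset I$. There are positive constants $C$ and $\de_0$, depending only on $(M,g)$, $a$ and $b$, with the following property. For every set of finite perimeter $\Om$ with $M_a\subset\Om\subset M_b$ there is $t\in[a,b]$ such that
\begin{equation}\label{stab 1}
\H^n(\Om\Delta M_t)\le C\,\inf_{\la\in\R}\de(\Om,\la)\,.
\end{equation}
Moreover, whenever $\de(\Om,\la)\le\de_0$,
\begin{equation}\label{stab 2}
|\Per(\Om)-\Per(M_t)|+\int_{\pa^*\Om}|\nu_\Om-\pa_r|^2\,d\H^m+|\la-\sH(t)|\le C\,\de(\Om,\la)\,.
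\end{equation}
\end{theorem}

\begin{remark}[Optimality]
For the region below the graph $r=t+\e\psi$, with $\psi$ smooth and nonconstant on $N$, both sides of \eqref{stab 1} have order $\e$. So the exponent is optimal. No estimate of the Hausdorff distance is possible, since adding to $M_t$ a distant ball of radius $\e$ gives a deficit of order $\e^{n-2}$.
\end{remark}

The closest earlier estimate is due to Scheuer and Xia \cite{SX}. They treat smooth hypersurfaces in a subclass of Brendle's class with round $N$. They bound the Hausdorff distance from a slice by a non-sharp power of the $L^1$-oscillation, with constants depending on the $C^{2,\beta}$-geometry and on an interior ball radius. In $\R^n$, Figalli and Zhang \cite{FZ} recently obtained a sharp estimate in terms of the $L^2$-oscillation, for $C^1$ domains with small excess.

\subsection{Strategy of proof and organization of the paper}
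The boundaries in Theorem \ref{thm compactness} converge to an integral varifold $V$ with $\de V(X)=\la\int_{\pa^*\Om}\langle X,\nu_\Om\rangle$. This equation alone gives no rigidity. In $\R^n$ it is satisfied by the symmetric double bubble, whose flat wall is hidden inside $\Om$. Section \ref{section multiplicity} rules out hidden walls and multiple sheets on the part of $V$ that can be touched from inside $\Om$. The pressure $\la$ pushes the innermost sheet of $\pa^*\Om_j$ against the next one, and a force that is small in $L^1$ cannot hold it back. We detect this with a barrier adapted to $\Om_j$, which is found by a minimax argument in Section \ref{section tools}.

Section \ref{section HK} proves a Heintze--Karcher inequality for the limit. It uses Brendle's conformal geodesic flow and, as in \cite{MS}, a Lusin property to discard the singular set. The new point is to stop the flow at a fixed slice where $k\le0$, on which the boundary term has a divergence structure. This removes the need for a horizon and identifies case (a) directly. Section \ref{section proofs} proves Theorems \ref{thm main} and \ref{thm compactness}, Section \ref{section stability} proves Theorem \ref{thm stability}, and Appendix \ref{appendix} proves Theorem \ref{thm optimal}.

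\subsection{Bubbling in the hyperbolic and Euclidean spaces}
Every ball of $\mathbb H^n$ embeds isometrically in a cusp, that is, in the warped product with $h=e^r$ and $N$ a large flat torus. So Theorem \ref{thm compactness} applies to uniformly bounded sets in $\mathbb H^n$, and the limits are finite unions of equal balls. This extends \cite[Theorem 1.3]{MS}. The same holds in $\R^n$ (Remark \ref{remark euclid}). When neither convergence of perimeters nor uniform regularity is assumed, the earlier Euclidean results known to us require $L^{n-1}$-convergence of the mean curvature \cite{JN,santilli26}, or $L^2$-convergence together with a positive lower bound on it \cite{DMMN}.

\subsection{Further directions}
We do not obtain a rate of convergence to the configurations in Theorem \ref{thm main}(b), where necks may form between tangent bubbles. As in \cite{MS}, all boundaries are assumed to lie in a compact slab.

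\section{Varifolds and barriers}\label{section tools}

\subsection{Integral varifolds}
We write $\de V(X)=\int\Div^\top X\,dV$ for the first variation of an $m$-varifold $V$. Its mean curvature vector, when it exists, is normalized by $\de V(X)=\int\langle\vec H_V,X\rangle\,d\|V\|$.

\begin{theorem}\label{thm known}
Let $V$ be an integral $m$-varifold with compact support $\Gamma$ and bounded mean curvature in an $(m+1)$-dimensional Riemannian manifold.
\begin{enumerate}
\item[(i)] The density $\theta$ of $V$ is at least $1$ on $\Gamma$, and $\|V\|=\theta\,\H^m\llcorner\Gamma$. Near a point where $\theta=1$, the set $\Gamma$ is a $C^{1,\alpha}$ hypersurface and $\theta\equiv1$.
\item[(ii)] Up to an $\H^m$-null set, $\Gamma$ is covered by countably many $C^2$ hypersurfaces $S$ such that $\vec H_V=\vec H_S$ holds $\H^m$-a.e. on $\Gamma\cap S$.
\item[(iii)] If the manifold is complete and $Z\subset\Gamma$ is $\H^m$-null, then the set of points having a nearest point on $\Gamma$ that belongs to $Z$ is $\H^{m+1}$-null.
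\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is due to Allard \cite{allard}. Part (ii) is Menne's theorem \cite[Theorem 1]{menne}, applied after an isometric embedding into Euclidean space. Projecting the resulting submanifolds onto the manifold does not change their second order jets at density points of their intersections with $\Gamma$. For (iii), the normal bundle of $\Gamma$ over $Z$ is $\H^{m+1}$-null by \cite[Theorems 3.1 and 3.3]{MS}, which rest on \cite{white,santilli20}. So is its image under the exponential map.
\end{proof}

We use two more results from \cite{allard}. Integral varifolds supported in a fixed compact set, with bounded masses and bounded total first variations, subconverge to an integral varifold. They also satisfy the Allard--Michael--Simon inequality \cite[Section 7]{allard}: for $0\le\phi\in C^1$,
\begin{equation}\label{sobolev}
\|\phi\|_{L^{m/(m-1)}(\|V\|)}\le C\int\big(\phi+|\nabla^\top\phi|\big)\,d\|V\|+C\int\phi\,d\|\de V\|\,.
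\end{equation}

\subsection{A constancy lemma}
In the rest of this section $N$ is any closed connected $m$-dimensional Riemannian manifold, a bar denotes the mean value on $N$, and $p\in(1,m/(m-1))$ is fixed. The next lemma is the singular integral estimate behind Allard's strong constancy lemma \cite{allard86}; see also \cite{DDG}.

\begin{lemma}\label{lemma constancy}
Suppose that $F\in L^1(N)$ and that
\[
\Big|\int_NF\,\Delta\psi\Big|\le A\,\|\Der^2\psi\|_\infty+B\,\|\nabla\psi\|_\infty\qquad\forall\psi\in C^\infty(N)\,.
\]
Then $F=\bar F+F_1+F_2$, where $\int_NF_1=0$, $\|F_1\|_{L^p}\le CB$, and $\vol\{|F_2|>\tau\}\le CA/\tau$ for all $\tau>0$. Here $C=C(N,p)$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $\int F\Delta\psi=\int\nabla\psi\cdot d\mu_1+\int\Der^2\psi\cdot d\mu_2$ for tensor-valued measures with $|\mu_1|(N)\le B$ and $|\mu_2|(N)\le A$. Set $F_1=-\Delta^{-1}\Div\mu_1$ and $F_2=\Delta^{-1}\Div\Div\mu_2$. The gradient of the Green function is $O(\dist^{1-m})$, which gives the bound on $F_1$. In particular $F_2=F-\bar F-F_1\in L^1$.

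Let $J_\e$ be Friedrichs mollifiers. The operators $J_\e\Delta^{-1}\Div\Div$ form a bounded family of pseudodifferential operators of order zero, so they are of weak type $(1,1)$ uniformly in $\e$ \cite[Chapters I and VI]{stein}. Their kernels are smooth, so the same bound holds on measures. We conclude because $J_\e F_2\to F_2$ in $L^1$.
\end{proof}

\subsection{Counting the sheets below a barrier}
Suppose that over almost every $y\in N$ we are given $\sn(y)\ge0$ heights $\zeta_1(y)<\dots<\zeta_{\sn(y)}(y)$, measurable and uniformly bounded, with $\sn\in L^1(N)$. An {\bf $\e$-step} is a smooth $\vphi:\R\to[0,\infty)$ which vanishes on $(-\infty,0]$, is strictly increasing on $[0,\infty)$, and has $\vphi(\e)\ge1$. For $w\in C^0(N)$, the function
\[
\beta_w=\sum_{i=1}^{\sn}\vphi(w-\zeta_i)
\]
is a weighted count of the heights below $w$.

\begin{lemma}[Choice of the barrier]\label{lemma barrier}
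Given $K>0$, let $L\ge L_1(N,K)$ and $0<\eta\le\eta_1(N,K,L)$. For every $\e$-step and every family of heights with $\int_N\sn>\eta$, there is $w\in C^\infty(N)$ with $|\nabla w|\le1/L$, $|\Der^2w|\le L$ and
\begin{equation}\label{barrier}
\int_N\beta_w=\eta\,,\qquad \int_N\beta_w\,\Delta w+K\int_{\{\beta_w\le1\}}\beta_w\ge\frac78\,K\eta\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K_0$ be the set of smooth $\psi$ with $\bar\psi=0$, $|\nabla\psi|\le1/L$ and $|\Der^2\psi|\le L$. Its closure $\mathcal K$ in $C^0(N)$ is compact and convex, and $\Delta:\mathcal K\to L^\infty$ is bounded and weak-$*$ continuous. For each $\psi\in\mathcal K$ there is a unique constant $c(\psi)$ with $\int\beta_{\psi+c(\psi)}=\eta$, and $c$ is $1$-Lipschitz by monotonicity. Hence $\beta[\psi]=\beta_{\psi+c(\psi)}\in L^1$ depends continuously on $\psi$. Therefore
\[
\Theta(\psi,\psi')=\int_N\beta[\psi]\,(\Delta\psi'-\Delta\psi)
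\]
is continuous on $\mathcal K\times\mathcal K$, affine in $\psi'$, and zero on the diagonal. By Ky Fan's minimax inequality \cite{fan}, any such function satisfies $\min_\psi\max_{\psi'}\Theta\le0$. So there is $\psi\in\mathcal K_0$ with $\Theta(\psi,\cdot)\le K\eta/100$. Set $w=\psi+c(\psi)$ and $\beta=\beta_w$. Then
\[
\int\beta\,\Delta w\ge S-\frac{K\eta}{100}\,,\qquad\mbox{where}\quad S=\max_{\psi'\in\mathcal K}\int\beta\,\Delta\psi'\ge0\,.
\]
If $S\ge K\eta$ we are done. Otherwise it suffices to show that $\int_{\{\beta\le1\}}\beta\ge9\eta/10$.

When $S<K\eta$, Lemma \ref{lemma constancy} applies to $F=\beta/\eta$ with $A=K/L$ and $B=KL$. The function $F_0=\bar F+F_1$ has integral $1$, and $\|F_0\|_{L^p}\le CL$ with $C=C(N,K)$. Since $F\ge0$, we have $(F_0-F)_+\le\min\{|F_0|,|F_2|\}$. Thus, for $L$ large,
\[
\int(F_0-F)_+\le\int_0^\infty\min\Big\{\vol(N),\frac{C}{L\tau},\Big(\frac{CL}\tau\Big)^p\Big\}\,d\tau\le C\,\frac{\log L}L\le\frac1{20}\,.
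\]
Also $\vol\{\beta>1\}\le\eta$, so $\int_{\{\beta>1\}}|F_0|\le CL\,\eta^{1-1/p}\le1/20$ for $\eta$ small. Hence $\int_{\{\beta\le1\}}F\ge9/10$.
\end{proof}

In our applications the heights are those at which a vertical line meets $\pa^*\Om$. For almost every line they are the jump points of $1_\Om$ along the line \cite[Section 3.11]{AFP}. The vertical components of $\nu_\Om$ at these points have alternating signs $\iota_i=\pm1$, with $\iota_i=1$ when $\Om$ lies just below. We then set
\[
\beta_w^\pm=\sum_{i=1}^{\sn}\iota_i\,\vphi(w-\zeta_i)\,.
\]
This is an alternating sum with nonincreasing terms. So $|\beta_w^\pm|\le\sup\vphi$, and $\beta^\pm_w\ge0$ if $\iota_1=1$. Moreover,
\begin{equation}\label{alternating}
\beta_w^\pm\ge\beta_w\,1_{\{\beta_w\le1\}}\qquad\mbox{if $\iota_1=1$ and $\zeta_2-\zeta_1>\e$}\,,
\end{equation}
because in that case the first term exceeds $1$ as soon as the second is positive. Conditions on heights that do not exist are understood to hold.

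\section{A multiplicity one theorem}\label{section multiplicity}
In this section $(M,g)$ is any $n$-dimensional Riemannian manifold. Let $\Om_j$ have bounded perimeters and reduced boundaries in a fixed compact set. Suppose that $\la_j\to\la$ and $\de(\Om_j,\la_j)\to0$. The multiplicity one varifolds $V_j$ of $\pa^*\Om_j$ have bounded total first variations. Along a subsequence, $\Om_j\to\Om$ locally in measure and $V_j\to V$, where $V$ is integral and
\begin{equation}\label{limit}
\|V\|\ge\H^m\llcorner\pa^*\Om\,,\qquad \de V(X)=\la\int_{\pa^*\Om}\langle X,\nu_\Om\rangle\,d\H^m\,.
\end{equation}
Thus $\vec H_V=(\la/\theta)\,\nu_\Om$ on $\pa^*\Om$, and $\vec H_V=0$ elsewhere.

Let $\Gamma$ be the support of $V$. Then $\Om$ is equivalent to a union $U$ of components of $M\setminus\Gamma$. By Theorem \ref{thm known}(i) and elliptic regularity,
\[
\Sigma=\{x\in\pa^*\Om:\theta(x)=1\}
\]
is a smooth hypersurface with mean curvature $\la$. It is relatively open in $\Gamma$, and locally $U$ lies on exactly one side of it. We call $x\in\Gamma$ {\bf accessible} if $x\in\pa B$ for some smoothly bounded open set $B\subset U$.

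\begin{theorem}\label{thm multiplicity}
If $\la>0$, then $\H^m$-a.e. accessible point belongs to $\Sigma$.
\end{theorem}

Sch\"atzle \cite{schatzle} analyzed multiple sheets in such limits when the mean curvatures are traces of ambient Sobolev functions. Here we only have $L^1$ control, which gives no density estimates for $V_j$. The test field below has the form used in maximum principles for varifolds, as in \cite{white}.

\begin{proof}
Discarding a null set, we may consider an accessible point $x$ with the following properties. It lies on a hypersurface $S$ from Theorem \ref{thm known}(ii), with $\vec H_S(x)=\vec H_V(x)$ and $\|V\|(B_s(x)\setminus S)=o(s^m)$. The blow-up of $V$ at $x$ is $T_xS$ with integer multiplicity $\theta=\theta(x)$.

Let $e$ be the outer normal of $B$ at $x$. Then $e\perp T_xS$, and $e=\nu_\Om(x)$ if $x\in\pa^*\Om$. Assume for a contradiction that $x\notin\Sigma$. Then $x\notin\pa^*\Om$ or $\theta\ge2$, so
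\[
H_0:=\langle\vec H_V(x),e\rangle\le\la/2\,.
\]

\noindent{\it Choice of the scale}: Take Fermi coordinates $(y,z)$ centered at $x$, based on a smooth hypersurface which agrees with $S$ to second order at $x$. We arrange that $\pa_z=e$ and that $g$ is Euclidean at $x$. Then $S$ is a graph $z=o(|y|^2)$, and the trace of $\Der^2z$ on $T_xS$ is $H_0$. Let $c_0=\la/(16m)$ and
\[
C_s=\{|y|<3s,\ |z|<s\}\,,\qquad F_s=\{|y|\le3s,\ -s\le z\le-L_0s^2\}\,.
\]
Since $x$ is accessible, we can fix $L_0>c_0$ so that $F_s\subset U$ for small $s$. There is also $\vartheta(s)\to0$ with $\|V\|(\ov{C_s}\cap\{|z|\ge\vartheta(s)s^2\})=o(s^m)$. Hence, if $s=s_j\to0$ slowly enough,
\begin{gather}
\label{scale 1}
\de(\Om_j,\la_j)+\|V_j\|(F_s)+\H^n(F_s\setminus\Om_j)=o(s^{m+1})\,,\\
\label{scale 2}
\|V_j\|\big(C_s\cap\{|z|\ge\vartheta(s)s^2\}\big)=o(s^m)\,,
\end{gather}
and the dilations of $V_j$ by $1/s$ converge to $\{z=0\}$ with multiplicity $\theta$. In particular, with $\alpha=\langle\nu_{\Om_j},\pa_z\rangle$,
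\begin{equation}\label{scale 3}
\|V_j\|(C_s)=O(s^m)\,,\qquad\int_{C_s}\sqrt{1-\alpha^2}\,d\|V_j\|=o(s^m)\,.
\end{equation}

Write $y=s\xi$ and $z=s^2\zeta$. For $\xi$ in the ball $B_3\subset\R^m$, let $\zeta_i(\xi)$ be the heights of $C_s\cap\pa^*\Om_j$ over $\xi$. By the area formula and \eqref{scale 3}, uniformly in bounded Borel functions $\Psi$,
\begin{equation}\label{area}
s^{-m}\int_{C_s}\Psi\,d\|V_j\|=\int_{B_3}\sum_i\Psi(\xi,\zeta_i)\,d\xi+o(1)\sup|\Psi|\,.
\end{equation}
By \eqref{scale 1}, outside a set of $\xi$ of measure $o(1)$ the segment of $F_s$ over $\xi$ lies in $\Om_j$, so that $\iota_1=1$. Choose $\e_j\to0$ so small that $\{\zeta_2-\zeta_1\le\e_j\}$ also has measure $o(1)$, and fix an $\e_j$-step $\vphi\le2$. By \eqref{alternating}, uniformly in $w$,
\begin{equation}\label{pressure}
\int\beta_w^\pm\ge\int_{\{\beta_w\le1\}}\beta_w-o(1)\,.
\end{equation}

\noindent{\it Choice of the barrier}: Fix $w_0\in C^\infty(\R^m)$ with $w_0=c_0(1-2|\xi|^2)$ on $B_1$, $w_0\le-c_0$ outside $B_1$, and $w_0=-L_0$ outside $B_2$. Note that $\Delta w_0=-\la/4$ on $B_1$. Regard $B_3$ as a subset of a flat torus, and apply Lemma \ref{lemma barrier} with $K=\la$ to the heights $\zeta_i-w_0$ (with no heights outside $B_3$). We fix $L$ so large that the resulting functions $w_j$ have oscillation at most $c_0/4$, and we take $\eta<|B_{1/2}|$. Both $L$ and $\eta$ are independent of $j$. Set $w=w_0+w_j$. In terms of the original heights, \eqref{barrier} and \eqref{pressure} give
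\begin{equation}\label{lower}
\int\beta_w=\eta\,,\qquad\int\beta_w\,\Delta w_j+\la\int\beta_w^\pm\ge\frac78\,\la\eta-o(1)\,.
\end{equation}
If $\max w_j\ge0$, then $w\ge c_0/4$ on $B_{1/2}$, and \eqref{scale 2} and \eqref{area} give $\int\beta_w\ge\theta\,|B_{1/2}|-o(1)$. This is impossible for large $j$. Hence $w\le w_0$, and \eqref{scale 2} gives
\begin{equation}\label{outside}
\int_{B_3\setminus B_1}\beta_w=o(1)\,.
\end{equation}

\noindent{\it The test field}: Let $G=z-s^2w(y/s)$ and
\[
X=\chi\,\vphi(-G/s^2)\,\nabla G\,.
\]
Here $\chi\in C_c^\infty(C_s;[0,1])$ equals $1$ on $\{|y|\le2s,\ |z|\le s/2\}$, and $|\nabla\chi|\le C/s$. Since $w\le w_0$, the points of $C_s$ where $\chi<1$ and $G<0$ lie in $F_s$. With constants independent of $j$, we have $\nabla G=\pa_z+O(s)$, and the tangential trace of $\Der^2G$ is $H_0-\Delta w+O(s+\sqrt{1-\alpha^2})$. The term of $\Div^\top X$ containing $\vphi'$ is $-s^{-2}\chi\,\vphi'\,|\nabla^\top G|^2\le0$. Therefore, on $C_s\cap\pa^*\Om_j$,
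\begin{align*}
\Div^\top X-\la_j\langle X,\nu_{\Om_j}\rangle\le{}&\vphi(w-\zeta)\,\big(H_0-\Delta w-\la_j\,{\rm sign}\,\alpha\big)\\
&+C\big(s+\sqrt{1-\alpha^2}+s^{-1}1_{F_s}\big)\,.
\end{align*}
Since $|X|\le C$, the integral of the left side is $o(s^m)$ by \eqref{scale 1}. Using \eqref{scale 1}, \eqref{scale 3} and \eqref{area} on the right side, we obtain
\[
\la\int\beta_w^\pm\le\int(H_0-\Delta w)\,\beta_w+o(1)\,.
\]
Now $H_0-\Delta w_0\le3\la/4$ on $B_1$. With \eqref{outside}, this yields
\[
\int\beta_w\,\Delta w_j+\la\int\beta_w^\pm\le\frac34\,\la\eta+o(1)\,,
\]
which contradicts \eqref{lower}.
\end{proof}

\section{A Heintze--Karcher inequality without a horizon}\label{section HK}
From now on $(M,g)\in\mathcal S_n$. We set $f=h'\circ r$ and $E=\Ric_N-(n-2)\rho\,g_N\ge0$. The formulas of \cite[Section 2]{brendle} read
\begin{gather}
\label{ricci}
\nabla(h\,\pa_r)=f\,{\rm Id}\,,\qquad\Ric=-m\,\frac{h''}h\,g+E+(n-2)(\rho-k)\,g_N\,,\\
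\label{substatic}
T:=(\Delta f)\,g-\Der^2f+f\Ric=f\,E+h^{3-n}\,W'\,g_N\ge0\,.
\end{gather}
We consider sets $\Gamma$, $U$, $\Sigma$ and a constant $\la>0$ such that:
\begin{enumerate}
\item[(A1)] $\Gamma\subset N\times(a,b)$, with $[a,b]\subset I$, is the compact support of an integral $m$-varifold with bounded mean curvature, and $U\subset M_b$ is a nonempty union of components of $M\setminus\Gamma$;
\item[(A2)] $\Sigma$ is a smooth hypersurface, relatively open in $\Gamma$, which locally has $U$ on exactly one side and has mean curvature $\la$ with respect to the outer normal $\nu$;
\item[(A3)] $\H^m$-a.e. accessible point of $\Gamma$ belongs to $\Sigma$.
\end{enumerate}
Let $\epsilon=1$ if $N_a\subset U$ and $\epsilon=0$ otherwise, and set
\[
\mathcal V(U)=n\int_{U\setminus M_a}f\,d\H^n+\epsilon\,h(a)^n\vol(N)\,.
\]
Since $nfh^m=(h^n)'$, this does not depend on $a$, or on the values of $h$ below $\Gamma$.

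\begin{theorem}\label{thm HK}
Under {\rm (A1)--(A3)},
\begin{equation}\label{HK}
m\int_\Sigma f\,d\H^m\ge\la\,\mathcal V(U)\,.
\end{equation}
If equality holds, then $U$ and $\la$ are as in Theorem \ref{thm main}{\rm (a)} or {\rm (b)}.
\end{theorem}

\begin{proof}
{\it Preparation of the inner end}: We first arrange that $k\le0$ near some interval $[a_1,a_2]$, $a_1<a_2$, lying below $\Gamma$. If $\rho\le0$, then $k\le0$ everywhere by (S). If $\rho>0$, then $W>0$. In the variable $s=h(r)$, the function $P=(h'/h)^2$ satisfies
\[
\frac{dP}{ds}=-\frac{2k}{s^3}\,,\qquad k=\rho-s^{2-n}W\,.
\]
Continue $W$ from $\{s\ge h(a)\}$ to all smaller $s>0$ as a smooth nondecreasing function with positive infimum, and define $k$ and $P$ by these formulas. Then $k<0$ for small $s$. Let $s_1=\sup\{s\le h(a):k(s)<0\}$. The function $P$ is nonincreasing on $[s_1,h(a)]$, so it is positive there and slightly to the left of $s_1$. Solving $h'=h\sqrt{P(h)}$ on this range gives a manifold in $\mathcal S_n$ with the required property. It agrees with $M$ on $\{r\ge a\}$ and still has $I_0=\emptyset$, so we may work in it.

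With $d\tau=dr/f$ and $\omega=h/f$, we have
\[
g^*:=f^{-2}g=d\tau\otimes d\tau+\omega^2g_N\,,\qquad d\omega/d\tau=k/f\,.
\]
Extend $\omega$ from $[\tau(a_1),\tau(b)]$ to a smooth positive function on $\R$ which is nonincreasing on $(-\infty,\tau(a_2)]$. This makes $g^*$ a complete metric on $N\times\R$. Along a geodesic $(y(t),\tau(t))$ we have $\ddot\tau=\omega\,(d\omega/d\tau)\,|\dot y|_N^2$. Hence
\begin{equation}\label{concave}
\mbox{$\tau$ is concave along $g^*$-geodesics in $\{\tau\le\tau(a_2)\}$}\,.
\end{equation}
In particular, a geodesic which enters this region from above keeps descending.

\medskip

\noindent{\it The geodesic flow}: Let $u=\dist_{g^*}(\cdot,\Gamma)$. For $x\in\Sigma$, let $\gamma_x$ be the $g^*$-geodesic with initial velocity $-f(x)\nu(x)$, and let $c(x)=\sup\{t:u(\gamma_x(t))=t\}>0$. If $0<t<c(x)$, then $\gamma_x$ is the only minimizing geodesic from $\Gamma$ to $\gamma_x(t)$, and this point is not focal. Since $\Sigma$ is open in $\Gamma$, the usual conclusions follow. The function $c$ is continuous, the map $(x,t)\mapsto\gamma_x(t)$ is a diffeomorphism of $\{0<t<c(x)\}$ onto an open set $O$, and $u$ is smooth on $O$.

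The varifold in (A1) also has bounded mean curvature in the conformal metric $g^*$, and nearest points to points of $U$ are accessible. By (A3) and Theorem \ref{thm known}(iii), almost every point of $U\setminus M_{a_1}$ has a nearest point in $\Sigma$. Since the graph of $c$ is a null set, $O$ covers almost all of $U\setminus M_{a_1}$. We now redefine $a$ as a point of $(a_1,a_2)$ for which $O$ covers $\H^m$-almost all of $U\cap N_a$. Let $R(x)$ be the smaller of $c(x)$ and the time at which $\gamma_x$ reaches $N_a$. The function $R$ is bounded.

For $0\le t<R(x)$, let $J$ be the Jacobian of $x\mapsto\gamma_x(t)$. Let $\nu=-\dot\gamma_x/f$, $H$ and $\mathring{\rm II}$ be the normal, mean curvature and traceless second fundamental form of the parallel hypersurface. All of these refer to $g$. As in \cite[Proposition 3.2]{brendle},
\[
\pa_tJ=-fHJ\,,\qquad\pa_t\Big(\frac Hf\Big)=\frac{H^2}m+|\mathring{\rm II}|^2+\frac{T(\nu,\nu)}f\,.
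\]
So $H$ stays positive, and $q=mf/H$ satisfies
\begin{equation}\label{q}
\pa_tq=-f^2-\mathsf e\,,\qquad\pa_t(qJ)=-(nf^2+\mathsf e)\,J\,,
\end{equation}
where $\mathsf e=(q^2/m)\,(|\mathring{\rm II}|^2+T(\nu,\nu)/f)\ge0$. The Jacobian of $(x,t)\mapsto\gamma_x(t)$ is $fJ$. Integrating \eqref{q} therefore gives
\begin{equation}\label{identity}
\frac m\la\int_\Sigma f=n\int_{U\setminus M_a}f+\int_\Sigma\int_0^{R(x)}\mathsf e\,J\,dt+\int_\Sigma\,\lim_{t\uparrow R(x)}qJ\,.
\end{equation}
This proves \eqref{HK} when $\epsilon=0$.

\medskip

\noindent{\it The boundary term}: Let $\epsilon=1$ and $\alpha=\langle\nu,\pa_r\rangle=-\dot\tau$. By \eqref{concave} and the boundedness of $R$, the function $\alpha$ has a positive lower bound on $O\cap N_a$. The map sending $x$ to the point where $\gamma_x$ crosses $O\cap N_a$ has Jacobian $J/\alpha$. So the geodesics which cross $O\cap N_a$ contribute $\int_{N_a}q\alpha\,d\H^m$ to the last term of \eqref{identity}. We claim that
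\begin{equation}\label{boundary}
\int_{N_a}q\alpha\,d\H^m\ge h(a)^n\vol(N)\,.
\end{equation}
In this step $\nabla$, $\Delta$, $\Div$ and $|\cdot|$ refer to $g_N$. On $O$ we have
\[
\nu=\alpha\,\pa_r-\frac f{h^2}\nabla u\,,\qquad\alpha=-f\,\pa_ru\,,\qquad\alpha^2=1-\frac{f^2}{h^2}|\nabla u|^2\,,
\]
and $H=\pa_r\alpha+m(f/h)\alpha-(f/h^2)\Delta u$. Differentiating the formula for $\alpha^2$, and using $(f/h)'=-k/h^2$, we find
\[
\alpha\,\pa_r\alpha=\frac{fk}{h^3}|\nabla u|^2+\frac f{h^2}\,\nabla u\cdot\nabla\alpha\,.
\]
Thus, for $w=u(\cdot,a)$, on an open subset of $N$ of full measure,
\begin{equation}\label{divergence}
\frac h{q\alpha}=1+\frac{k\,|\nabla w|^2}{m\,h^2\alpha^2}-\frac1{mh}\Div\Big(\frac{\nabla w}\alpha\Big)\,,\qquad\alpha=\sqrt{1-\omega^{-2}|\nabla w|^2}\,.
\end{equation}
The function $w$ is semiconcave \cite[Proposition 3.4]{MM}. Its mollifications in a chart have Hessians bounded above, and gradients whose norms stay below a constant smaller than $\omega$. For such functions, $\Div(\nabla w/\alpha)$ is the trace of the Hessian against a bounded positive matrix, so it is bounded above. In the limit, the distribution $\Div(\nabla w/\alpha)$ is a measure with nonpositive singular part. Its total integral is zero, so the pointwise divergence in \eqref{divergence} has nonnegative integral. As $k(a)\le0$, we get $\int_Nh/(q\alpha)\le\vol(N)$. The Cauchy--Schwarz inequality gives $\int_Nq\alpha/h\ge\vol(N)$. This is \eqref{boundary}, and \eqref{HK} follows.

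\medskip

\noindent{\it Equality, the component containing $N_a$}: Assume from now on that equality holds in \eqref{HK}. If $\epsilon=1$, all the inequalities of the last step are equalities. Hence $q\alpha=h$ and $k\,|\nabla w|^2=0$ almost everywhere, and the singular part vanishes. By \eqref{divergence}, $\Div(\nabla w/\alpha)=0$ as a distribution. Testing with $w$ shows that $w$ is constant. So almost every point of $N_a$ is joined to $\Sigma$ by a vertical minimizing geodesic, and all these geodesics have the same length. It follows that $\Gamma$ contains a slice $N_{t_0}$ and does not meet $M_{t_0}$. Thus $M_{t_0}$ is a component of $U$, and $\la=\sH(t_0)$.

\medskip

\noindent{\it Equality, location of the other components}: Let $U'$ be a component of $U$ not containing $N_a$. It is relatively compact. Let $\Sigma'=\Sigma\cap\pa U'$, and note that $R=c$ on $\Sigma'$. By \eqref{identity}, $\mathsf e\equiv0$. So the parallel hypersurfaces are umbilical, and \eqref{substatic} gives $E(\nu,\cdot)=0$ along the flow. Also $qJ\to0$ as $t\uparrow R(x)$, for almost every $x\in\Sigma'$. This forces $q\to0$, since otherwise $H$ would be bounded and $J$ would stay away from zero. By \eqref{q} and continuity, for every $x\in\Sigma'$ we have $q\to0$ and
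\begin{equation}\label{length}
\frac m\la\,f(\gamma_x(0))=\int_0^{R(x)}f(\gamma_x(t))^2\,dt\,.
\end{equation}

As in \cite{brendle}, the Codazzi equations on $\Sigma'$ give $\Ric(\nu,\pa_r-\alpha\nu)=0$, where again $\alpha=\langle\nu,\pa_r\rangle$. By \eqref{ricci},
\[
(\rho-k)\,\alpha\,(1-\alpha^2)=0\qquad\mbox{on $\Sigma'$}\,.
\]
Suppose $k\ne\rho$ at a point of $\Sigma'$. Then $\alpha\equiv0$ or $\alpha^2\equiv1$ nearby. In the first case $\Sigma'$ contains vertical geodesic segments, which is impossible for an umbilical hypersurface with $\la>0$. In the second case $\Sigma'$ is locally a slice, and $q=h$ does not tend to zero along the flow. Hence $\Sigma'\subset N\times I_0$.

Let $\mathcal G$ be the closure of the family $\{\gamma_x|_{[0,R(x)]}:x\in\Sigma'\}$ under convergence of initial velocities and lengths. Every $\gamma\in\mathcal G$ starts in $\ov{\Sigma'}$ and satisfies $u(\gamma(t))=t$ and \eqref{length}. The family $\mathcal G$ is compact and covers a dense subset of $U'$, so it covers $U'$. It follows that $\pa U'\subset\ov{\Sigma'}$. The extrema of $r$ on $\ov{U'}$ are attained on $\pa U'$, and $I_0$ is an interval. Therefore $U'\subset N\times I_0$.

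By \eqref{kappa}, $\Der^2f=\kappa^2fg$ and $|\nabla f|^2=\kappa^2(f^2-\rho)$ on $\ov{U'}$. The conformal change formula
\[
\Ric^*=\Ric+(n-2)\frac{\Der^2f}f+\Big(\frac{\Delta f}f-m\frac{|\nabla f|^2}{f^2}\Big)g
\]
and \eqref{ricci} then give
\begin{equation}\label{einstein}
\Ric=E-m\kappa^2g\,,\qquad\Ric^*=E+m\kappa^2\rho\,g^*\qquad\mbox{on $\ov{U'}$}\,.
\end{equation}

\noindent{\it Equality, each $U'$ is a bubble}: The parallel hypersurfaces are umbilical also for $g^*$. By the Riccati equation, the $g^*$-curvature operator $v\mapsto{\rm Rm}^*(v,\dot\gamma)\dot\gamma$ is a multiple of the identity on $\dot\gamma^\perp$. By \eqref{einstein} the multiple is $\kappa^2\rho$. This holds along each $\gamma_x$, $x\in\Sigma'$, and so along every $\gamma\in\mathcal G$. The differential of $x\mapsto\gamma_x(t)$ is therefore parallel transport multiplied by $j_x(t)$, where
\[
\ddot j_x+\kappa^2\rho\,j_x=0\,,\qquad j_x(0)=1\,,\qquad\dot j_x(0)=-H^*(x)/m\,,
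\]
and $H^*$ is the $g^*$-mean curvature of $\Sigma'$. Since $m\ge2$ and $E(\nu,\cdot)=0$, the Codazzi equations for $g^*$ show that $H^*$ is locally constant. Since $H\to\infty$ as $t\uparrow R(x)$, the time $R(x)$ is the first zero of $j_x$. Hence $R(x)$ and the endpoint $\gamma_x(R(x))$ are locally constant on $\Sigma'$.

We now carry this across the singular set. By \eqref{length}, the lengths in $\mathcal G$ are at least $3d$ for some $d>0$. Let $U'_d=U'\cap\{u<d\}$. At a point $\gamma(t)\in U_d'$, with $\gamma\in\mathcal G$, the function $u$ is touched from above and from below by
\[
t-\e+\dist_{g^*}(\cdot,\gamma(t-\e))\qquad\mbox{and}\qquad t+\e-\dist_{g^*}(\cdot,\gamma(t+\e))\,,
\]
where $\e>0$ is small and locally uniform. So $u\in C^{1,1}_{\rm loc}(U'_d)$. For $z\in U_d'$, the geodesic of $\mathcal G$ through $z$ is determined by $u(z)$ and $du(z)$, and its length by \eqref{length}. Thus its length and its endpoint are locally Lipschitz functions of $z$. They are locally constant on $O\cap U_d'$, which has full measure. Hence they are locally constant on $U'_d$.

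Fix a member of $\mathcal G$, with length $R$ and endpoint $o$. Let $A$ be the set of $g^*$-unit vectors $\xi\in T_oM$ such that $t\mapsto\exp^*_o((R-t)\xi)$, $0\le t\le R$, belongs to $\mathcal G$. This set is closed and nonempty. It is also open. Indeed, if $\xi'$ is close to $\xi\in A$, then $z'=\exp_o^*((R-d/2)\xi')$ lies on a member of $\mathcal G$ with length $R$ and endpoint $o$. The cut distance from $o$ is continuous and is at least $R$ at $\xi$, so the only minimizing geodesic from $o$ to $z'$ has direction $\xi'$. Thus $\xi'\in A$.

So $A$ is the whole sphere. Then $\exp^*_o$ is a diffeomorphism from the open ball of radius $R$ onto a subset of $U'$ whose boundary lies in $\Gamma$, that is, onto $U'$. All radial curvatures equal $\kappa^2\rho$, so $(U',g^*)$ is isometric to a ball in the simply connected space form of that curvature. By \eqref{einstein}, $E=0$ on $U'$. Hence $g$ is Einstein and conformally flat on $U'$, and has constant curvature $-\kappa^2$. The developing map of $(U',g)$ into hyperbolic space is a conformal map of a round ball. By Liouville's theorem it is a M\"obius transformation. It is therefore injective, and its image is a round ball of finite hyperbolic diameter. So $U'$ is a bubble, and its radius $R_0$ is determined by $\la=m\kappa\coth(\kappa R_0)$.

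\medskip

\noindent{\it Conclusion}: The bubbles are disjoint, have the same volume, and lie in a compact set, so there are finitely many. Suppose that $U$ contained both $M_{t_0}$ and a bubble. Then $\rho\le0$, so $\sH'=-mk/h^2\ge0$ on $I$, and $I_0$ contains some $r>t_0$. By \eqref{kappa},
\[
\la=\sH(t_0)\le\sH(r)\le m\kappa<m\kappa\coth(\kappa R_0)=\la\,,
\]
a contradiction.
\end{proof}

\section{Rigidity and compactness}\label{section proofs}

\begin{proof}[Proof of Theorems \ref{thm main} and \ref{thm compactness}]
It suffices to prove Theorem \ref{thm compactness}. Enlarge $[a,b]$ so that all the boundaries lie in a compact subset of $N\times(a,b)$. A set $F$ with such a boundary has $1_F$ equal to constants $\epsilon_-$ on $M_a$ and $\epsilon_+$ outside $M_b$. By \eqref{ricci} and the divergence theorem,
\begin{equation}\label{flux}
\int_{\pa^*F}\langle h\,\pa_r,\nu_F\rangle\,d\H^m=n\int_{F\cap\{a<r<b\}}f+\big(\epsilon_-h(a)^n-\epsilon_+h(b)^n\big)\vol(N)\,.
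\end{equation}
The right side is bounded independently of $F$, and it is nonpositive if $\epsilon_+=1$. Since $\Div^\top(h\,\pa_r)=mf$, testing the deficit with $h\,\pa_r$ (cut off outside the slab) gives
\[
\Per(\Om_j)\le C\big(|\la_j|+\de(\Om_j,\la_j)\big)\,.
\]
Along a subsequence we are therefore in the setting of Section \ref{section multiplicity}, with $\H^n(\Om_j\Delta\Om)\to0$ and $\Per(\Om_j)\to\|V\|(M)$.

If $V=0$, then $\Om$ is empty or equal to $M$, and we are done. Otherwise \eqref{limit} gives
\[
0<m\int f\,d\|V\|=\la\int_{\pa^*\Om}\langle h\,\pa_r,\nu_\Om\rangle\,d\H^m\,.
\]
So $\la>0$, and by \eqref{flux} the set $U$ is nonempty and contained in $M_b$, and the right side equals $\la\mathcal V(U)$. Conditions (A1) and (A2) hold, and (A3) is Theorem \ref{thm multiplicity}. By Theorem \ref{thm HK},
\[
m\int f\,d\|V\|=\la\,\mathcal V(U)\le m\int_\Sigma f\,d\H^m\le m\int_{\pa^*\Om}f\,d\H^m\le m\int f\,d\|V\|\,.
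\]
Hence $\|V\|=\H^m\llcorner\pa^*\Om$, which is the convergence of perimeters. The equality case of Theorem \ref{thm HK} identifies $\Om$.
\end{proof}

\begin{remark}[The Euclidean case]\label{remark euclid}
Let $\Om_j$ lie in a fixed ball of $\R^n$, with $\la_j\to\la>0$ and $\de(\Om_j,\la_j)\to0$. Testing with the position vector bounds the perimeters and gives $m\,\|V\|(\R^n)=n\la\,\H^n(\Om)$ in the limit. Theorem \ref{thm multiplicity} and the derivation of \eqref{identity}, with $f=1$, $T=0$ and no inner end, give $m\,\H^m(\Sigma)\ge n\la\,\H^n(\Om)$. So the perimeters converge and $\de(\Om,\la)=0$. By \cite{DM}, $\Om$ is a finite (possibly empty) union of disjoint balls of radius $m/\la$.
\end{remark}

\section{Proof of Theorem \ref{thm stability}}\label{section stability}
Let $M_a\subset\Om\subset M_b$ and $\de=\de(\Om,\la)$. Constants depend only on $(M,g)$, $a$ and $b$, test fields are cut off outside $N\times[a,b]$, and $\Delta$ is the Laplacian of $N$. We set
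\[
\nu=\nu_\Om\,,\qquad\alpha=\langle\nu,\pa_r\rangle\,,\qquad\sigma=h^{-m}\,\H^m\llcorner\pa^*\Om\,.
\]
Let $\zeta_i(y)$ be the heights of $\pa^*\Om$ over $y\in N$. Their number $\sn$ is odd, and $\iota_1=1$. By the area formula,
\begin{equation}\label{slicing}
\int\Psi\,|\alpha|\,d\sigma=\int_N\sum_i\Psi(y,\zeta_i)\,,\qquad\int\Psi\,\alpha\,d\sigma=\int_N\sum_i\iota_i\Psi(y,\zeta_i)\,.
\end{equation}
We first use the barrier of Lemma \ref{lemma barrier} to bound $\la$.

\begin{lemma}\label{lemma lambda}
There are $\de_0,\Lambda>0$ such that $\de\le\de_0$ implies $0<\la\le\Lambda$.
\end{lemma}

\begin{proof}
If $\la\le0$, testing with $h\,\pa_r$ and using \eqref{flux} gives $C\de\ge\Per(\Om)\ge h(a)^m\vol(N)$. It remains to bound $\de$ from below when $\la$ is large.

Let $w\in C^\infty(N)$ satisfy $|\nabla w|\le1/L$ and $|\Der^2w|\le L$, with $L$ large. For $\e<1/2$ we use the $\e$-step $\vphi(\tau)=\vphi_0(\tau/\e)\,e^{\mu\tau}$. Here $\vphi_0$ is smooth and nondecreasing, vanishes exactly on $(-\infty,0]$, and equals $1$ on $[1,\infty)$. Note that $\vphi'\ge\mu\vphi$. Set
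\[
G=r-w\,,\qquad X=h^{2-m}\,\vphi(-G)\,\nabla G\,.
\]
On $\pa^*\Om$, the tangential trace of $\Der^2G$ is $-h^{-2}\Delta w+O(1+L(1-\alpha^2))$. Also $1-\alpha^2=|\nabla^\top r|^2\le2|\nabla^\top G|^2+CL^{-2}$. Since $1\le|\alpha|+(1-\alpha^2)$, for $L$ large this gives
\[
1-|\alpha|\le1-\alpha^2\le4\,|\nabla^\top G|^2+CL^{-2}|\alpha|\,.
\]
Therefore, with $C_1$ independent of $L$, $\mu$ and $\e$,
\[
h^m\Div^\top X\le\vphi\,|\alpha|\,(C_1-\Delta w)+(C_1L\,\vphi-h^2\vphi')\,|\nabla^\top G|^2\,.
\]
Since $|\nabla G|\ge1$, we also have $-h^m\Div X\ge h^2\vphi'-C_1L\,\vphi$ on $N\times[a,b]$, after increasing $C_1$. Take $\mu=2C_1L/h(a)^2$. By \eqref{slicing},
\[
\int_{\pa^*\Om}\Div^\top X\,d\H^m\le\int_N(C_1-\Delta w)\,\beta_w\,.
\]
The divergence theorem on $M_b\setminus\Om$ gives
\begin{align*}
\int_{\pa^*\Om}\langle X,\nu\rangle\,d\H^m&\ge\frac{h(a)^2}2\int_N\Big(\vphi(w-b)+\int_a^b(1-1_\Om)\,\vphi'(w-r)\,dr\Big)\\
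&=\frac{h(a)^2}2\int_N\beta_w^\pm\,.
\end{align*}

Let $K=2C_1$ and $\Lambda=2K/h(a)^2$. Fix $L\ge2\,{\rm diam}(N)$ and $\eta<\vol(N)$ as in Lemma \ref{lemma barrier}, and let $w$ be the resulting barrier. Then $w\le b+1$, since otherwise $\beta_w\ge1$ on $N$. So $|X|\le C$ on the slab. If $\la\ge\Lambda$, the last two estimates and $\beta_w^\pm\ge0$ yield
\[
\int_N\beta_w\,\Delta w+K\int_N\beta_w^\pm\le\frac12\,K\eta+C\de\,.
\]
By \eqref{barrier} and \eqref{alternating}, the left side is at least $\frac78K\eta-K\vol\{\zeta_2-\zeta_1\le\e\}$. Letting $\e\to0$, we find $C\de\ge\frac38K\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm stability}]
{\it Preparation}: Let $\chi=1_\Om-1_{M_t}$ and $v(y)=\int\chi(y,r)\,dr$, where $t\in[a,b]$ is chosen so that $\int_Nv=0$. Define
\begin{gather*}
D=\int_N\int|\chi|\,dr\,,\qquad\mathcal E=\int(1-\alpha)\,d\sigma\,,\qquad\ell=|\la-\sH(t)|\,,\qquad\mathcal Z=D+\mathcal E+\ell\,,\\
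\mathcal T=\int(1-\alpha^2)\,d\sigma\le2\,\mathcal E\,,\qquad Q=\int(r-t)^2\,d\sigma\,.
\end{gather*}
The second formula in \eqref{slicing} can be written as
\begin{equation}\label{signed}
\int\Psi\,\alpha\,d\sigma=\int_N\Psi(y,t)+\int_N\int\chi\,\pa_r\Psi\,dr\,.
\end{equation}
Taking $\Psi=1$, $|r-t|$, $(r-t)^2$ and $h^m$, we obtain $\sigma(M)=\vol(N)+\mathcal E$ and
\begin{gather}
\label{moments}
\int|r-t|\,d\sigma\le D+C\mathcal E\,,\qquad\int_N\int|\chi|\,|r-t|\,dr\le Q\,,\\
\label{perimeter}
\Per(\Om)-\Per(M_t)=\int h^m(1-\alpha)\,d\sigma+O(D)\,.
\end{gather}
So the left sides of \eqref{stab 1} and \eqref{stab 2} are at most $C\mathcal Z$. The left side of \eqref{stab 1} is also bounded, so it suffices to prove $\mathcal Z\le C\de$ when $\de\le\de_0$.

By Lemma \ref{lemma lambda} and Theorem \ref{thm compactness}, any sequence with $\de\to0$ subconverges, in volume and in perimeter, to some $M_{t_\infty}$, with $\la\to\sH(t_\infty)$. Along it $t\to t_\infty$, and $\mathcal Z\to0$ by \eqref{perimeter}. Decreasing $\de_0$, we may thus assume that $\mathcal Z$ is as small as we wish.

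\medskip

\noindent{\it Vertical variations}: For $G\in C^1(M)$, testing with $h^{-m}G\,\pa_r$ and using \eqref{ricci} gives
\begin{equation}\label{vertical}
\Big|\int\Big[(\sH(r)-\la\alpha)G-\frac{nf}h(1-\alpha^2)G+\langle\nabla G,\pa_r-\alpha\nu\rangle\Big]d\sigma\Big|\le C\de\sup_{N\times[a,b]}|G|\,.
\end{equation}
First take $G=\psi(y)$ with $\psi\in C^\infty(N)$. We expand
\[
\sH(r)-\la\alpha=(\sH(t)-\la)\,\alpha+\sH'(t)(r-t)\,\alpha+O\big(1-\alpha+(r-t)^2\big)\,,
\]
and note that $\int\psi\,(r-t)\,\alpha\,d\sigma=\int_Nv\psi$ by \eqref{signed}. The divergence theorem and \eqref{moments} give
\[
\int\langle\nabla\psi,\nu\rangle\,d\sigma=\int_N\int\chi\,h^{-2}\Delta\psi\,dr=h(t)^{-2}\int_Nv\,\Delta\psi+O(Q\,\|\Delta\psi\|_\infty)\,.
\]
Since $\sH'=-mk/h^2$, inequality \eqref{vertical} becomes
\begin{multline*}
\Big|(\sH(t)-\la)\int_N\psi-h(t)^{-2}\int_Nv\,\big(\Delta\psi+m\,k(t)\,\psi\big)\Big|\\
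\le C(\de+\mathcal E+Q)\big(\|\psi\|_{C^1}+\|\Delta\psi\|_\infty\big)\,.
\end{multline*}
The choice $\psi=1$ gives $\ell\le C(\de+\mathcal E+Q)$.

By Lichnerowicz's theorem, the first positive eigenvalue of $-\Delta$ is at least $m\rho$. By (S) it is therefore larger than $m\max_{[a,b]}k$. So for smooth $F$ with $|F|\le1$ we can solve $\Delta\psi+m\,k(t)\psi=F-\bar F$ with $\bar\psi=0$, and elliptic estimates give $\|\psi\|_{C^1}+\|\Delta\psi\|_\infty\le C$. It follows that $\|v\|_{L^1}\le C(\de+\mathcal E+Q)$. Where $\sn=1$ we have $\int|\chi|\,dr=|v|$, while
\begin{equation}\label{folds}
2\vol\{\sn\ne1\}\le\int_N(\sn-1)=\int(|\alpha|-\alpha)\,d\sigma\le\mathcal E\,.
\end{equation}
We conclude that
\begin{equation}\label{first}
D+\ell\le C(\de+\mathcal E+Q)\,.
\end{equation}

Next take $G=h^n(r-t)$ in \eqref{vertical}. The integrand becomes $h^n[1-\alpha^2+(\sH(r)-\la\alpha)(r-t)]$. Since $(1-\alpha)^2\le2(1-\alpha)$,
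\begin{equation}\label{errors}
\int\big(|\sH(r)-\la\alpha|^2+|\sH(r)\,\alpha-\la|^2\big)\,d\sigma\le C(Q+\ell^2+\mathcal E)\,,
\end{equation}
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{tilt}
\mathcal T\le C\big(\de+Q+\ell^2+\sqrt{Q\,\mathcal E}\big)\,.
\end{equation}

\noindent{\it Horizontal variations}: The tilt $\mathcal T$ does not see horizontal sheets with reversed orientation. We control them with Lemma \ref{lemma constancy}. For a vector field $Y$ on $N$, and with $\nu'=\nu-\alpha\,\pa_r$,
\[
h^m\Div^\top(h^{-m}Y)=\Div_NY-\langle\nabla^N_{\nu'}Y,\nu'\rangle+\sH(r)\,\alpha\,\langle Y,\nu'\rangle\,.
\]
We have $|\nu'|^2=1-\alpha^2\ge1-|\alpha|$. Testing with $h^{-m}Y$, and using \eqref{slicing} and \eqref{errors}, we get
\[
\Big|\int_N\sn\,\Div_NY\Big|\le A\,\|Y\|_{C^1}\,,\qquad A=C\Big(\de+\mathcal T+\sqrt{\mathcal T\,(Q+\ell^2+\mathcal E)}\Big)\,.
\]
Taking $Y=\nabla\psi$, Lemma \ref{lemma constancy} gives $\vol\{|\sn-\bar\sn|>\tau\}\le CA/\tau$. By \eqref{folds}, $\sn=1$ on at least half of $N$. Hence $\bar\sn-1\le CA$, and
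\[
\mathcal E=\int_N(\sn-1)+\int(1-|\alpha|)\,d\sigma\le CA\,.
\]
Young's inequality and \eqref{tilt} now give $\mathcal E\le C(\de+Q+\ell^2)$. Together with \eqref{first},
\begin{equation}\label{second}
\mathcal Z\le C(\de+Q+\mathcal Z^2)\,.
\end{equation}

\noindent{\it Conclusion}: The first variation measure of $\pa^*\Om$ is bounded by $\Lambda\,\H^m\llcorner\pa^*\Om$ plus a measure of mass $\de$. So \eqref{sobolev}, with $\phi=(r-t)^2$, gives
\[
\|r-t\|^2_{L^{2m/(m-1)}(\sigma)}\le C(\de+Q+\mathcal T)\,.
\]
Interpolating $L^2$ between this space and $L^1$, and using \eqref{moments}, we find for every small $\e>0$ that
\[
Q\le\e\,(\de+\mathcal Z)+C_\e\,\mathcal Z^2\,.
\]
Insert this in \eqref{second} and fix $\e$ small. We obtain $\mathcal Z\le C(\de+\mathcal Z^2)$. Since $\mathcal Z$ is small, $\mathcal Z\le C\de$.
\end{proof}

\appendix

\section{Assumption (S)}\label{appendix}
We first check that (H1)--(H3) imply (S). By (H1), $k(0)<0$. Since $W$ is nondecreasing, $h^{n-2}(\rho-k)\ge W(0)>h(0)^{n-2}\rho$. As $h\ge h(0)$, this gives
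\[
k<\rho\,\big(1-(h(0)/h)^{n-2}\big)\le\max\{\rho,0\}\,.
\]

\begin{proof}[Proof of Theorem \ref{thm optimal}]
There is $r_0$ with $k(r_0)>0$ and $W(r_0)\le0$. By continuity and the monotonicity of $W$, we have $k>0$ and $k\ge\rho$ on an interval $I'=(r_1,r_0)$. For any $t_0\in I'$, the round sphere $N$ of curvature $k(t_0)$ satisfies (H0).

Suppose that $k$ is constant on $I'$. Then so is $h''/h$, and $N\times I'$ is a geodesic annulus in the simply connected space form of curvature $-h''/h$. The slices are concentric spheres. Moving the center of one of them slightly gives the required graph.

Otherwise choose $t_0\in I'$ with $k'(t_0)\ne0$. For axially symmetric $\psi\in C^{2,1/2}(N)$, let $\mathcal F(t,\psi)\in C^{0,1/2}(N)$ be the mean curvature of the graph $r=t+\psi$, minus $\sH(t)$. Then
\[
\mathcal F(t,0)=0\,,\qquad\pa_\psi\mathcal F(t,0)=-h(t)^{-2}\big(\Delta+m\,k(t)\big)\,.
\]
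At $t=t_0$, among axially symmetric functions, the kernel is spanned by the first zonal harmonic $\psi_1$ and the range is $\psi_1^\perp$. Moreover $\pa_t\pa_\psi\mathcal F(t_0,0)\psi_1=-m\,h(t_0)^{-2}k'(t_0)\,\psi_1$ is not in the range. These are the hypotheses of the Crandall--Rabinowitz theorem \cite{CR}, which gives zeros of $\mathcal F$ with $\psi=\e\psi_1+o(\e)$ as $\e\to0$. Their graphs are CMC and are not slices.
\end{proof}

\end{document}
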